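\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{claim}{Claim}[section]
\newcommand{\qed}{\hfill $\Box$ \bigbreak}
\newenvironment{proof}{\noindent {\bf Proof.}}{\qed}
\newenvironment{proofclaim}{\noindent{\bf Proof of the claim.}}{\hfill$\star$\medbreak}
\newcommand{\pen}{{\tt pen}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}

\title{{\bf Graph Exploration: The Optimal Penalty\\ under a Distance Constraint}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy
\maketitle

\begin{abstract}
In distance-constrained exploration, a mobile agent must traverse every edge of an unknown $n$-node graph while always knowing a path of length at most $(1+\alpha)r$ to its starting node. Here $r$ is the eccentricity of that node and $\alpha>0$ is a constant. The penalty is the number of moves along edges that were already traversed. Devismes, Dieudonn\'e and Labourel proved that every deterministic algorithm has worst-case penalty $\Omega(n^2/r^2)$ when $r\geq 6$. The best known upper bound was $\cO(n^2)$, and they asked for the optimal bound.

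We answer this question for every $\alpha$ and every $r<n/2$. For $r\geq 3$, the optimal penalty is $\Theta(n^2/r)$, which improves both bounds by a factor of $r$. For $r=2$, it is $\Theta(n^{1+1/j})$ with $j=\max\{1,\lfloor\alpha+1/2\rfloor\}$, and for $r=1$ it is linear. We also show that the bound for $r\geq3$ becomes $\Theta(n^2)$ if the agent is not given $r$, and that randomization lowers it to $\Theta(n^2/r^2)$ when $5\leq r\leq n^{1/6}$.

\vspace*{0.5cm}
\noindent{\bf Keywords:} exploration, graph, mobile agent, distance constraint, penalty.
\end{abstract}

\section{Introduction}

\subsection{Background}

An agent that maps an unknown network has to cross each link once, and would like to cross few links again. If it moves freely, a number of repetitions linear in the number of nodes is enough~\cite{PP}. Devismes, Dieudonn\'e and Labourel~\cite{DDL} showed that this fails for an agent that must stay close to its base. In this paper, we determine how many repetitions such an agent needs.

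\subsection{Model and Problem Definition}

We use the model of~\cite{DDL,DKK}. The agent starts at the \emph{source} $s$ of a simple connected undirected graph $G$ with $n$ nodes. Nodes carry distinct labels, and the edges at a node $v$ carry the port numbers $0,\dots,\deg(v)-1$. In one \emph{move}, the agent chooses a port, crosses the corresponding edge, and learns the label and degree of the node it enters, as well as the port of entry. It initially knows the label and degree of $s$, and it forgets nothing. It must traverse all edges and stop. Algorithms are deterministic, except in Section~\ref{sec:rand}.

The \emph{map} is the graph formed by the nodes visited and the edges traversed so far. The \emph{depth} of a visited node is its distance from $s$ in the map. Depths never increase. Let $r$ be the eccentricity of $s$ in $G$, and let $\alpha>0$. The agent is given $r$ and $\alpha$, and the \emph{distance constraint} requires the depth of its position to be always at most
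\[ D=\lfloor(1+\alpha)r\rfloor . \]
We denote by $\cI(\alpha,r)$ the set of instances with these parameters, and we put
\[ k=D-r,\qquad \kappa=k+1,\qquad\text{so that}\qquad \alpha r<\kappa\leq(1+\alpha)r. \]

A move is \emph{fresh} if its edge was not traversed before, and \emph{repeated} otherwise. The \emph{penalty} is the number of repeated moves, i.e., the number of moves minus the number of edges. Let $\pen_\alpha(n,r)$ be the minimum, over all algorithms that solve the problem on $\cI(\alpha,r)$, of the largest penalty on an $n$-node instance. The question left open in~\cite{DDL} is the following.

\medskip
{\it What is the order of growth of $\pen_\alpha(n,r)$?}

\subsection{Our Results}

The main theorem of~\cite{DDL} gives a lower bound of order $n^2/r^2$ for $r\geq 6$, and the algorithm of~\cite{DKK} gives the upper bound $\cO(n^2)$. We close this gap.

\begin{theorem}\label{th:main}
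Let $\alpha>0$ and $j=\max\{1,\lfloor\alpha+1/2\rfloor\}$. For all integers $r\geq1$ and $n>2r$,
\[
\pen_\alpha(n,r)=
\begin{cases}
\Theta(n) & \text{if } r=1,\\
\Theta(n^{1+1/j}) & \text{if } r=2,\\
\Theta(n^2/r) & \text{if } r\geq 3,
\end{cases}
\]
where the implied constants depend only on $\alpha$.
\end{theorem}

The algorithms do not know $n$, and the lower bounds hold even for algorithms that do. For $r\geq3$, we obtain three refinements (Corollaries~\ref{cor:tight} and~\ref{cor:unknown}).
\begin{itemize}
\item On graphs with at most $m$ edges, the optimal penalty is $\Theta(\min\{m,n^2/r\})$.
\item Whenever $0<\alpha\leq 2^r$, we have $\pen_\alpha(n,r)=\Theta(n+n^2/(1+\alpha r))$ with absolute constants.
\item If the agent is not given $r$, the optimal penalty is $\Theta(n^2)$ for every $r$.
\end{itemize}
Finally, the improved lower bound does not extend to randomized algorithms. For $5\leq r\leq n^{1/6}$, their optimal expected penalty is $\Theta(n^2/r^2)$ (Theorem~\ref{th:rand}). In that range, the bound of~\cite{DDL} therefore survives randomization and is then tight.

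\subsection{Related Work}

Without any constraint, the algorithm of Panaite and Pelc~\cite{PP} explores every connected $n$-node graph with penalty $\cO(n)$. Constrained exploration was first studied for an agent that must return to $s$ to refuel~\cite{ABRS,AK,BRS}. Duncan, Kobourov and Kumar~\cite{DKK} introduced the distance constraint and showed that, for fixed $\alpha$, a graph with $m$ edges can be explored in $\cO(m)$ moves under either constraint. They asked whether a penalty of $\cO(n)$ is possible, and Devismes et al.~\cite{DDL} proved that it is not. We are not aware of any later improvement of these bounds. The recent constant-competitive algorithm for online exploration~\cite{BCZ} concerns a different task, in which the agent sees the labels of its neighbors and only has to visit the nodes.

Our proofs use several earlier ideas. From~\cite{DDL} we take the plan of driving the agent down through a layered graph while the shortcuts that make $r$ small stay hidden. Our basic walk is that of~\cite{PP}, with an added rule for refusing nodes. The scheduling in Section~\ref{sec:upper} is a simplified form of the closest-first strategy of~\cite{DKK}, and Lemma~\ref{lem:heavy} uses the classical argument that bounds the diameter in terms of the minimum degree (see~\cite{EPPT}). Exponents of the form $1+1/j$ also arise, with adversary arguments of a similar flavor, for deterministic distance queries in metric spaces~\cite{Chang,EMN}. The randomized algorithm combines region growing~\cite{Awerbuch} with a sampling estimate in the style of~\cite{KKT}.

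\section{Preliminaries}

A visited node is \emph{saturated} if all its edges have been traversed. To \emph{probe} an edge is to cross it and come straight back. We start with two simple facts.

\begin{lemma}\label{lem:tree}
If $n>2r$, some $n$-node tree in $\cI(\alpha,r)$ forces a penalty of at least $n/3$.
\end{lemma}
\begin{proof}
Attach to $s$ a path of length $r$ and $n-r-1$ leaves. All but at most one of the $n-r$ leaves of this tree must be left by a repeated move, and $n-r-1\geq (n-1)/2\geq n/3$.
\end{proof}

\begin{lemma}\label{lem:frontier}
Let $X$ be a set of saturated nodes, and let $v\notin X$ be at distance $i$ from $s$ in $G$. Then some visited node outside $X$ has depth at most $i$. If $X$ contains all nodes at distance less than $i$ from $s$, then $v$ is visited and has depth $i$.
\end{lemma}
\begin{proof}
Consider the first node outside $X$ on a shortest path from $s$ to $v$. All edges of the path before that node have been traversed.
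\end{proof}

\paragraph{The game.} A \emph{partial graph} is a simple connected labeled graph containing $s$ in which each node has an announced degree and each edge occupies a port at both ends. The unoccupied ports are \emph{free}. A \emph{completion} is a simple connected graph, obtained by adding nodes and edges, in which each old node has its announced degree.

Our adversaries choose an initial partial graph and an integer $M$, and run the given algorithm $A$. When the agent takes a free port at $u$, the adversary \emph{creates} an edge from it, either to a free port of another node not adjacent to $u$, or to a newly \emph{created} node. The agent then crosses this edge. Unspecified labels and ports are arbitrary. The \emph{load} of a node is the number of created edges incident to it. The game stops when $M$ edges have been created, or when the agent is at distance more than $D$ from $s$ in the partial graph.

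\begin{lemma}\label{lem:game}
Let $A$ solve the problem on the $n$-node instances of $\cI(\alpha,r)$. Suppose that every partial graph arising in the game has a free port and an $n$-node completion in which $s$ has eccentricity $r$. Then the agent is never at distance more than $D$ from $s$, and $M$ edges are created. Moreover, the moves of the game are the first moves of $A$ in every completion of the last partial graph.
\end{lemma}
\begin{proof}
At any time, the moves made so far are also the first moves of $A$ in every completion of the current partial graph, since the agent makes the same observations there. The map is a subgraph of the partial graph, so a distance above $D$ would violate the constraint on a valid instance. If fewer than $M$ edges were ever created, the agent would never use the free ports of the last partial graph, and would fail to explore a valid instance.
\end{proof}

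\paragraph{The walk.} Our algorithms use the following procedure ${\tt Saturate}(v)$, started at $v$, with different rules for \emph{accepting} a node. The agent maintains a simple path $P$ of the map from $v$ to its position $u$. Initially $P=(v)$. It repeats the following step.
\begin{enumerate}
\item If $u$ is saturated and $u=v$, stop. If $u$ is saturated and $u\neq v$, move to the predecessor of $u$ on $P$ and delete $u$ from $P$. This move is a \emph{retreat}.
\item Otherwise, cross an untraversed edge $\{u,u'\}$. If $u'$ is on $P$, delete the nodes after it. If not, append $u'$ to $P$ if it is accepted, and move back to $u$ if it is refused. This move back is a \emph{bounce at $u'$}.
\end{enumerate}
After a step, we allow a finite \emph{detour} that ends at a node of $P$. The nodes after that node are then deleted from $P$. Outside detours, the only repeated moves are retreats and bounces.

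\begin{lemma}\label{lem:walk}
Each call ${\tt Saturate}(v)$ ends at $v$, with $v$ saturated. Over all calls, there are at most $n$ retreats and at most one bounce per edge.
\end{lemma}
\begin{proof}
A node is appended to $P$ only when it is entered by a fresh move. After a retreat from $u$, the node $u$ is saturated, so it is never appended again and there is no second retreat from it. A bounce immediately follows the first traversal of its edge. Each step but the last makes a fresh move or a retreat, so the call terminates.
\end{proof}

\section{Lower Bound for Eccentricity at Least Three}\label{sec:lower}

\subsection{Overview of the Proof}

The graphs of~\cite{DDL} have $\Theta(r)$ levels of fixed width $\Theta(n/r)$. The argument there ends once the agent has used up a constant fraction of one layer, which may take only $\cO(n^2/r^2)$ moves. We do not fix the widths. Nodes have degree $\Theta(n/r)$ and are created at the level where they are needed. Every created edge leads one level down, so almost every one of them is paid for by a repeated move up. On average, a new node is needed only once per $\Theta(n/r)$ edges, and so the game lasts for $\Theta(n^2/r)$ edges.

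At the end, we must add shortcuts that bring every node within distance $r$ of $s$. This is impossible if the agent has saturated a large ball far from $s$. To prevent this, the last few ports of each node always lead to new nodes. Saturated balls then grow exponentially, and so have small radius.

\subsection{Formal Proof}

Let $r\geq3$, let $\Delta$ be a positive integer, and put
\[
\rho=\min\{r-2,\kappa\},\quad a=r-\rho-2,\quad L=D-a,\quad
\lambda=\lceil(2L)^{1/\rho}\rceil,\quad M=\lfloor L\Delta^2/\lambda\rfloor .
\]
Since $L=\kappa+\rho+1$, we have $3\leq L\leq3\kappa$ and $2\leq\lambda\leq2L$. Moreover, $(6\kappa)^{1/\rho}$ is at most $6$ if $\rho=\kappa$, and at most $6\kappa^{1/(r-2)}$ if $\rho=r-2$. Hence
\begin{equation}\label{eq:lambda}
\lambda\leq7\kappa^{1/(r-2)} .
\end{equation}

The initial partial graph consists of a path $s=x_0,x_1,\dots,x_r$, called the \emph{spine}, and of $5L\Delta$ \emph{top nodes} adjacent to $x_a$. All these nodes have \emph{level} $0$. Spine nodes have no free port, and each top node has $\Delta+\lambda$ free ports. Created nodes have announced degree $\Delta+\lambda$. A node is \emph{full} if its load is at least $\Delta$. When the agent takes a free port at a node $u$ of level $i$, the adversary applies the first rule that fits.
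\begin{itemize}
\item[(a)] If $u$ is full, the edge leads to a new node of level $i+1$, called a \emph{child} of $u$.
\item[(b)] If some node of level $i+1$ is neither full nor adjacent to $u$, the edge leads to such a node.
\item[(c)] Otherwise, the edge leads to a new node of level $i+1$.
\end{itemize}
A node of level $i\geq1$ is at distance at least $a+1+i$ from $s$. As $a+1+L=D+1$, the game stops if level $L$ is reached. In the next three lemmas, $Q$ is any partial graph arising in the game.

\begin{lemma}\label{lem:count}
In $Q$, there are at most $L\Delta$ full nodes, at most $2L\Delta$ children, and at most $4L\Delta$ created nodes.
\end{lemma}
\begin{proof}
The loads sum to at most $2M$, so at most $2L\Delta/\lambda\leq L\Delta$ nodes are full. Each has at most $\lambda$ children, which gives the second bound.

When rule (c) is applied, all non-full nodes of level $i+1$ are adjacent to $u$, whose load is at most $\Delta-1$. Thus that level has at most $\Delta$ non-full nodes just after the rule is applied. It follows that, at all times, each of the levels $1,\dots,L$ has at most $\Delta$ non-full nodes created by rule (c). Every other created node is full or is a child.
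\end{proof}

\begin{lemma}\label{lem:ball}
Every created node is within distance $\rho$ in $Q$ of a node with a free port.
\end{lemma}
\begin{proof}
A full node gains edges only by getting children. Hence a node outside the spine with no free port has exactly $\lambda$ children. Suppose that no node within distance $\rho$ of a created node $v$ has a free port. Then $v$ has $\Delta+\lambda$ neighbors, none on the spine, and each of them has $\lambda^\rho$ descendants in generation $\rho$. These sets of descendants are disjoint, because a child has only one parent. So there are more than $\Delta\lambda^\rho\geq2L\Delta$ children, contrary to Lemma~\ref{lem:count}.
\end{proof}

\begin{lemma}\label{lem:complete}
If $n\geq r+12L\Delta$, then $Q$ has a free port, and it has a completion with $n$ nodes and at most $n+9L\Delta(\Delta+\lambda+1)$ edges in which $s$ has eccentricity $r$.
\end{lemma}
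\begin{proof}
By Lemma~\ref{lem:count}, at least $4L\Delta$ top nodes are not full. Each of them has at least $\lambda+1$ free ports. We proceed in three steps.
\begin{itemize}
\item{\bf Step 1.} Join each node of level at least $2$ that has a free port to its own non-full top node. There are enough top nodes, and none of these edges is already in $Q$.
\item{\bf Step 2.} Let $f\leq\Delta+\lambda$ be the largest number of free ports now left at a node. Add nodes $z_1,\dots,z_f$, and join each node with $g$ free ports to $z_1,\dots,z_g$. Note that $z_1$ is adjacent to a top node.
\item{\bf Step 3.} There are now at most $r+1+9L\Delta+\Delta+\lambda\leq r+12L\Delta$ nodes. Attach leaves to $z_1$ until there are $n$ nodes.
\end{itemize}
Every node that had a free port in $Q$ is now a top node or is adjacent to one, so it is within distance $a+2$ of $s$. By Lemma~\ref{lem:ball}, every created node is within distance $a+2+\rho=r$. The nodes added in Steps 2 and 3 are within distance $a+3\leq r$. The spine meets the rest of the graph only at $x_a$, so $x_r$ is at distance exactly $r$.

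Finally, apart from fewer than $n$ edges on the spine or from Step 3, every edge is incident to one of the at most $9L\Delta$ top or created nodes. These have degree at most $\Delta+\lambda+1$.
\end{proof}

\begin{lemma}\label{lem:penalty}
Let $n\geq r+12L\Delta$, and let $A$ solve the problem on the $n$-node instances of $\cI(\alpha,r)$. Then the game contains at least $L\Delta^2/\lambda-L$ repeated moves.
\end{lemma}
\begin{proof}
By Lemmas~\ref{lem:game} and~\ref{lem:complete}, $M$ edges are created and the agent ends at a level below $L$. Only moves along created edges change the level of its position, and they change it by one. The first traversal of each created edge increases the level. So at least $M-(L-1)$ moves decrease the level, and all of them are repeated.
\end{proof}

\begin{theorem}\label{th:lower}
There is an absolute constant $c>0$ with the following property. Let $\alpha>0$, $r\geq3$, $n>2r$ and $m\geq n-1$. Every algorithm that solves the problem on the $n$-node instances of $\cI(\alpha,r)$ has penalty at least
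\[ c\left(n+\frac{\min\{m,n^2/\kappa\}}{\kappa^{1/(r-2)}}\right) \]
on one such instance with at most $m$ edges.
\end{theorem}
\begin{proof}
Let $\theta=\min\{n/(24L),\sqrt{m/(36L)}\}$. Since $L\leq3\kappa$, we have $L\theta^2\geq\min\{m,n^2/\kappa\}/1728$. By~\eqref{eq:lambda} and Lemma~\ref{lem:tree}, it suffices to force a penalty of $L\theta^2/(8\lambda)$.

If $m<2n$ or $\theta<2\lambda$, then $L\theta^2/\lambda\leq n/12$ and Lemma~\ref{lem:tree} is enough. Otherwise, take $\Delta=\lfloor\theta\rfloor\geq2\lambda$. Then $r+12L\Delta\leq n$, and the completion of Lemma~\ref{lem:complete} has at most $n+18L\Delta^2\leq m$ edges. By Lemmas~\ref{lem:game} and~\ref{lem:penalty}, the penalty on the completion of the last partial graph is at least
\[ L\Delta^2/\lambda-L\geq L\Delta^2/(2\lambda)\geq L\theta^2/(8\lambda). \]
\end{proof}

\section{A Matching Algorithm}\label{sec:upper}

\subsection{Overview of the Proof}

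The walk accepts a node only when about $n/r$ of its edges are known. This costs $\cO(n/r)$ bounces per node. In return, the walk cannot get far from its starting point, because a connected set of nodes of such large degree has small diameter in the map. It remains to bring the agent to every node without going too deep. We do this in groups of $\Theta(r)$ nodes, so that each group pays for one trip from $s$.

\subsection{Formal Proof}

Let $h=\max\{1,\lceil k/3\rceil\}$, so that $h\geq\kappa/4$. At any time, let $N$ be the smallest power of two that is at least the number of visited nodes. In ${\tt Saturate}(v)$, a node is accepted if its degree in the map is at least $3N/h$. After any step in which $N$ doubles, the agent makes a detour, called a \emph{reset}, that follows $P$ back to $v$.

\begin{lemma}\label{lem:heavy}
During ${\tt Saturate}(v)$, the agent stays within distance $h$ of $v$ in the map. If $G$ has $m$ edges, all calls together make at most $\min\{m,6n^2/h\}+3n$ repeated moves.
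\end{lemma}
\begin{proof}
Because of the resets, at the start of each step all nodes of $P$ other than $v$ have degree at least $3N/h$ in the map. Suppose that some node of $P$ is at distance $d\geq1$ from $v$ in the map. Then $P$ contains nodes at each of the distances $1,4,7,\dots$ not exceeding $d$. These $\lceil d/3\rceil$ nodes have disjoint closed neighborhoods in the map, each with more than $3N/h$ nodes. Hence $d<h$. During the step and the possible reset, the agent stays on this path or at a neighbor of it, which proves the first statement.

Each bounce at a node follows an increase of its degree in the map to a value below $3N/h<6n/h$. With Lemma~\ref{lem:walk}, this gives at most $\min\{m,6n^2/h\}$ bounces and $n$ retreats. A reset is no longer than the previous value of $N$. These values are distinct powers of two below $n$, so they sum to less than $2n$.
\end{proof}

We \emph{mark} a node when ${\tt Saturate}$ has been run from it. For an unmarked node $v$, procedure ${\tt Grow}(v)$ performs a depth-first search from $v$ through unmarked nodes. On entering such a node, the agent runs ${\tt Saturate}$ and marks the node; it then knows where all its edges lead. The search ends when it is complete or has marked $h$ nodes, and the agent returns to $v$ along the search tree. We call this tree a \emph{piece}. Pieces are disjoint, and a piece with fewer than $h$ nodes has no unmarked neighbor.

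The algorithm runs ${\tt Grow}(s)$. Then, while some visited node is unmarked, it performs the following \emph{round}.
\begin{enumerate}
\item Choose an unmarked visited node $y$ of minimum depth. Its predecessor $x$ on a shortest path of the map from $s$ is marked. Let $T$ be the piece containing $x$, and go to $x$ along that path.
\item Make a depth-first tour of $T$. At each node of $T$, for each neighbor $u$ that is still unmarked, move to $u$, run ${\tt Grow}(u)$, and move back.
\item Return from $x$ to $s$ along the same path.
\end{enumerate}

\begin{theorem}\label{th:upper}
For all $\alpha>0$ and $r\geq1$, this algorithm solves the problem on $\cI(\alpha,r)$. On a graph with $n$ nodes and $m$ edges, its penalty is at most
\[ \min\{m,24n^2/\kappa\}+8rn/\kappa+7n . \]
\end{theorem}
\begin{proof}
Each round marks $y$, so the algorithm stops. By Lemma~\ref{lem:frontier}, all nodes of $G$ are then marked, and hence saturated.

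We next check the constraint. During ${\tt Grow}(s)$, the depth of the agent is at most $2h-1\leq D$. In a round, the initial depth $d$ of $y$ is at most $r$, by Lemma~\ref{lem:frontier}. By Lemma~\ref{lem:heavy}, the depth of the agent is at most
\[ (d-1)+(h-1)+1+(h-1)+h=d+3h-2 . \]
If $h\geq2$, this is at most $r+k=D$. If $h=1$, the depth never exceeds $r$. This is clear when $d<r$. When $d=r$, Lemma~\ref{lem:frontier} shows that all nodes at distance less than $r$ from $s$ are marked, and therefore that every node of $G$ already has depth at most $r$.

The piece $T$ of a round has an unmarked neighbor before the round and none after it. So it has exactly $h$ nodes and is chosen only once, and there are at most $n/h$ rounds. The trips and tours cost at most $(n/h)(2r+2h)$ moves. The depth-first searches, with the moves to and from their roots, cost at most $2n$. Adding the bound of Lemma~\ref{lem:heavy} and using $h\geq\kappa/4$ gives the result.
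\end{proof}

For $r\geq3$, we have $\kappa^{1/(r-2)}\leq3(1+\alpha)^{1/(r-2)}$. This is always at most $3(1+\alpha)$, and it is at most $27$ if $\alpha\leq2^r$. Theorems~\ref{th:lower} and~\ref{th:upper} thus give the following corollary, which contains the case $r\geq3$ of Theorem~\ref{th:main}.

\begin{corollary}\label{cor:tight}
Let $r\geq3$, $n>2r$ and $m\geq n-1$. For fixed $\alpha$, the optimal worst-case penalty on the instances of $\cI(\alpha,r)$ with $n$ nodes and at most $m$ edges is $\Theta(\min\{m,n^2/r\})$. If $0<\alpha\leq2^r$, then $\pen_\alpha(n,r)=\Theta(n+n^2/(1+\alpha r))$ with absolute constants.
\end{corollary}

The scenario in which $r$ is unknown was also considered in~\cite{DKK}. There, the factor $r$ cannot be saved.

\begin{corollary}\label{cor:unknown}
Fix $\alpha$, and let $r\geq3$ and $n>2r$. For algorithms that are given $\alpha$ but not the eccentricity, the optimal worst-case penalty on the $n$-node instances of $\cI(\alpha,r)$ is $\Theta(n^2)$.
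\end{corollary}
\begin{proof}
With $h=1$, the algorithm above does not use $r$, never exceeds depth $r$, and has penalty $\cO(n^2)$.

For the lower bound, we may assume that $n$ is large, by Lemma~\ref{lem:tree}. Any algorithm of this kind solves the problem on $\cI(\alpha,3)$. Play the game of Section~\ref{sec:lower} for eccentricity $3$, with $\Delta=\lfloor n/(48L)\rfloor$. Here $L$ and $\lambda$ depend only on $\alpha$, so the game contains $\Omega(n^2)$ repeated moves. In the completion of Lemma~\ref{lem:complete}, the node $z_1$ is at distance exactly $2$ from $s$ and receives at least $3n/4-3\geq r-2$ leaves. Rearranging $r-2$ of them into a path hanging from $z_1$ gives a completion with eccentricity $r$, in which the agent makes the same first moves.
\end{proof}

\section{Eccentricity at Most Two}

If $r=1$, the agent probes all edges at $s$. The constraint can then no longer be violated, and it runs the algorithm of~\cite{PP}. With Lemma~\ref{lem:tree}, this gives $\pen_\alpha(n,1)=\Theta(n)$.

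In the rest of this section, $r=2$, and $j$ is as in Theorem~\ref{th:main}. Equivalently, $j=\max\{1,\lfloor(D-1)/2\rfloor\}$. Thus $D\leq2j+2$, and $D\geq2j+1$ if $j\geq2$. What sets this case apart is that, once $s$ is saturated, \emph{every saturated node has depth at most $2$}. The agent can therefore buy a shortcut for at most $n$ probes. The two lemmas below complete the proof of Theorem~\ref{th:main}.

\subsection{Upper Bound}

\begin{lemma}
We have $\pen_\alpha(n,2)=\cO(jn^{1+1/j})$.
\end{lemma}
\begin{proof}
For $j=1$, use Theorem~\ref{th:upper}. Let $j\geq2$. The agent first probes all edges at $s$. Then, while some visited node is unsaturated, it goes to such a node of minimum depth, runs ${\tt Saturate}$, and returns to $s$. By Lemma~\ref{lem:frontier}, these trips cost at most $4n$ moves and the whole graph is explored.

A node is accepted if its depth is at most $2j$. After a bounce at $u'$ that brings the agent back to $u$, let $b$ be the smallest integer such that $b^j$ is at least the degree in $G$ of every visited node. If $u'$ has at least $b$ neighbors in the map, the agent makes a detour: it \emph{lifts} $u$, moves to $u'$, lifts $u'$, and returns to $u$. The value of $b$ stays fixed during the detour. Lifting a node $x$ consists of the stages $i=j-1,j-2,\dots,1$:
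\begin{quote}
In stage $i$, probe untraversed edges at $x$ until $x$ is saturated or has at least $b^{j+1-i}$ neighbors in the map. If the depth of $x$ is now at most $2i$, end the lift.
\end{quote}
Stage $1$ saturates $x$, so the test succeeds in some stage, and $x$ ends with depth at most $2j-2$. In particular, $u'$ has depth at most $2j-1$ when its lift begins. Hence every fresh move starts at depth at most $2j\leq D-1$, and the constraint holds.

Let $B=\lceil n^{1/j}\rceil$, so that $b\leq B$. At the latest, the $B$th bounce at a node causes a detour, after which that node is always accepted. So there are at most $nB$ bounces.

We charge the detours to pairs $(y,i)$ with $1\leq i\leq j-1$. The pair $(y,i)$ is charged only when the depth of $y$ drops from at least $2i+2$ to at most $2i+1$, which happens at most once. A lift that ends in stage $i$ makes at most $b^{j+1-i}$ repeated moves.
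\begin{itemize}
\item Suppose that the lift of $x$ ends in stage $i\leq j-2$. After stage $i+1$, the depth of $x$ was at least $2i+3$. So $x$ was unsaturated and had at least $b^{j-i}$ neighbors in the map, all of depth at least $2i+2$. After the lift, their depth is at most $2i+1$. We charge $b$ to $(y,i)$ for each such neighbor $y$.
\item The rest of a detour, including any lifts that end in stage $j-1$, costs at most $2b^2+2\leq4b^2$. Before the detour, $u'$ has depth at least $2j+1$, so it has at least $b$ neighbors of depth at least $2j$. Afterwards, their depth is at most $2j-1$. We charge $4b$ to $(y,j-1)$ for each such neighbor $y$.
\end{itemize}
The detours thus cost at most $4jnB$, and there are at most $n$ retreats.
\end{proof}

\subsection{Lower Bound}

The adversary must now concede shortcuts during the game. It lets a node come two levels closer to $s$ each time its load grows by a factor of about $n^{1/j}$.

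\begin{lemma}
For fixed $\alpha$, we have $\pen_\alpha(n,2)=\Omega(n^{1+1/j})$.
\end{lemma}
\begin{proof}
Let $K=2j+2\geq D$, $b=\lfloor(n/(100j))^{1/j}\rfloor$ and $M=b^{j+1}$. By Lemma~\ref{lem:tree}, we may assume that $n$ is large, and in particular that $b\geq2$. The initial partial graph is a star with center $s$ and $\lceil2n/3\rceil$ \emph{top nodes}. The source has no free port. All other nodes, including created ones, have announced degree $b^j+1$. The \emph{rank} of a node is $0$ if its load is less than $b$, and otherwise is the largest $i$ such that its load is at least $b^i$.

Each node $v$ has a level $\ell(v)$, which may decrease. The source has level $0$ and the top nodes have level $1$. When the agent takes a free port at a node $u$ of rank $c$, the adversary applies the first rule that fits.
\begin{itemize}
\item[(a)] If $\ell(u)=K$, the edge leads to a new node of level $K+1$.
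\item[(b)] If $\ell(u)=K-1$ and $u$ has no neighbor of level $K$, the edge leads to a node of level $K$, which is created only if none exists.
\item[(c)] Otherwise, let $t=\min\{\ell(u)+1,K-1-2c\}$. The edge leads to a node $v\neq u$ of level $t$ and load less than $b$ that is adjacent neither to $u$ nor to a node of level $K$. Such a node is created only if none exists.
\end{itemize}
Then each endpoint $x$ whose load has just become $b^i$, with $1\leq i\leq j$, causes an \emph{$i$-promotion}:
\[ \ell(x):=\min\{\ell(x),K-2i\},\qquad \ell(y):=\min\{\ell(y),K-2i+1\}\quad\text{for all }y\neq x . \]

Two invariants hold by induction: a node of rank $c\geq1$ has level at most $K-2c$, and the levels of adjacent nodes differ by at most one. Indeed, in rule (c) we have $\ell(u)\leq K-2c$ and thus $|t-\ell(u)|\leq1$, and a promotion preserves the second invariant. So levels are lower bounds on distances from $s$, and rule (a) ends the game. There is at most one node of level $K$, and its load is less than $b$.

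At most $2M/b=2b^j$ nodes ever reach load $b$, and a node with a free port has at most $b^j$ neighbors. Hence rule (c) always finds a top node when $t=1$, and created nodes always have level at least $2$.

\begin{claim}\label{cl:few}
At most $27jb^j$ nodes are created.
\end{claim}
\begin{proofclaim}
Call a node created by rule (b) or (c) \emph{young} as long as its load is less than $b$ and its level has not changed. Suppose that rule (c) creates a node of level $t$. Every other young node of that level is $u$, one of at most $b^{c+1}-1$ neighbors of $u$, or one of at most $b-1$ neighbors of the node of level $K$. Also, $c+1\leq(K+1-t)/2$. So there are never more than $2b^{\lfloor(K+1-t)/2\rfloor}$ young nodes of level $t$, and this also holds for $t=K$. For $1\leq i\leq j+1$, the number of young nodes of level at least $K-2i+2$ is therefore at most
\[ 2+4(b+\dots+b^{i-1})\leq8b^{i-1}. \]

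Taking $i=j+1$, at most $8b^j$ nodes are young at any time. At most $2b^j$ nodes cease to be young because of their load. There are at most $2M/b^i$ $i$-promotions, and each changes the level of at most $8b^{i-1}$ young nodes. Counting one node for rule (a), the total is at most $8b^j+2b^j+16jb^j+1\leq27jb^j$.
\end{proofclaim}

\begin{claim}
The hypothesis of Lemma~\ref{lem:game} holds.
\end{claim}
\begin{proofclaim}
Created edges lead only to nodes of load less than $b$. So the last free port of a created node can only be used by leaving that node when its rank is $j$. Its level is then $2$, and rule (c) applies with $t=1$. Hence every created node has a top neighbor or a free port.

Add auxiliary nodes until there are $n$ nodes. By Claim~\ref{cl:few}, at least $b^j$ are added. At least $2n/3-2b^j\geq n/3$ top nodes have a free port. We can thus join each auxiliary node, and each created node with no top neighbor, to its own top node. Then we join the remaining free ports of each node to distinct auxiliary nodes not yet adjacent to it. This is possible because no node had more than $b^j$ free ports. In this completion, $s$ has eccentricity $2$.
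\end{proofclaim}

By Lemma~\ref{lem:game}, the game has at least $M$ moves and rule (a) is never used. Call a move \emph{quiet} if it creates an edge and causes no promotion. After a quiet move, the agent is at a node of rank $0$ and level at least $1$. If that level is $K-1$, the node has no neighbor of level $K$, by rule (c). So if the next move is also quiet, it increases the level by one. Consequently, no $K+1$ consecutive moves are all quiet.

A move that is not quiet causes a promotion, is the first traversal of an edge at $s$, or is repeated. There are at most $\sum_{i\geq1}2M/b^i\leq4b^j\leq n$ moves of the first kind, and at most $n$ of the second. The penalty is thus at least $\lfloor M/(K+1)\rfloor-2n=\Omega(n^{1+1/j})$.
\end{proof}

\section{Randomized Exploration}\label{sec:rand}

A randomized algorithm is a probability distribution over deterministic algorithms that solve the problem. In particular, it never violates the constraint. The instance is fixed before the random choices are made.

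\begin{theorem}\label{th:rand}
Fix $\alpha>0$. For $5\leq r\leq n^{1/6}$, the optimal worst-case expected penalty of a randomized algorithm on the $n$-node instances of $\cI(\alpha,r)$ is $\Theta(n^2/r^2)$.
\end{theorem}

The theorem follows from the next two lemmas. Implied constants may depend on $\alpha$.

\subsection{Upper Bound}

The agent uses a random sample of edges to find a sparse cut, and then bounces only on that cut.

\begin{lemma}
Some randomized algorithm has expected penalty $\cO(n^2/r^2+nr^4)$.
\end{lemma}
\begin{proof}
If $k=0$, then $r<1/\alpha$ and Theorem~\ref{th:upper} suffices. Let $k\geq1$, so that $k\geq\alpha r/2$, and put $p=r^{-3}$. While some visited node is unmarked, the agent performs the following phase, traveling along shortest paths of the map.
\begin{enumerate}
\item Let $X_0$ be the set of unmarked visited nodes of depth at most $r$, and write $B_i=X_0\cup\dots\cup X_i$. For $i=0,\dots,k-1$, go to each node of $X_i$ and probe each of its edges independently with probability $p$. Let $X_{i+1}$ be the set of unmarked nodes outside $B_i$ that these probes reach.
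\item Choose $i\in\{0,\dots,k-1\}$ minimizing $|X_i||X_{i+1}|/|B_i|$. Run ${\tt Saturate}$ from each node of $B_i$, accepting exactly the nodes of $B_i$, and mark these nodes.
\end{enumerate}
Fresh moves start at depth at most $r+k-1$, so the constraint holds. By Lemma~\ref{lem:frontier}, $X_0$ is nonempty, and after $t$ phases all nodes at distance less than $t$ from $s$ are marked. So there are at most $r+1$ phases.

Put $y_i=\sqrt{|B_i|}$ and $y_{-1}=0$. With $\sigma=y_i-y_{i-1}\leq y_i$ and $\sigma'=y_{i+1}-y_i$, we have
\[
\frac{|X_i||X_{i+1}|}{|B_i|}\leq\frac{2\sigma y_i\cdot\sigma'(2y_i+\sigma')}{y_i^2}\leq4\sigma\sigma'+2\sigma'^2\leq2(y_{i+1}-y_{i-1})^2 .
\]
The $k$ differences $y_{i+1}-y_{i-1}$ sum to at most $2\sqrt n$. Hence the chosen index satisfies $|X_i||X_{i+1}|\leq8n|B_i|/k^2$. The chosen sets $B_i$ of different phases are disjoint, so these products sum to at most $8n^2/k^2$.

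Call an edge \emph{missed} in a phase if, for some $i<k$, it joins $X_i$ to an unmarked node outside $B_{i+1}$. Condition on the history before the probes from $X_i$. An unmarked node outside $B_i$ with $g$ edges to $X_i$ contributes $g(1-p)^g$ missed edges in expectation. This is at most $(1-(1-p)^g)/p$, which is $1/p$ times the probability that the node joins $X_{i+1}$. So a phase has at most $n/p$ missed edges in expectation.

Each bounce uses a missed edge or an edge between $X_i$ and $X_{i+1}$, for the chosen $i$. Each phase also spends $\cO(rn)$ moves on travel and, in expectation, at most $2pn^2$ on probes. Including the retreats, the expected penalty is at most
\[ 8n^2/k^2+n+(r+1)\bigl(n/p+2pn^2+\cO(rn)\bigr)=\cO(n^2/r^2+nr^4). \]
\end{proof}

\subsection{Lower Bound}

We use levels of equal width, as in~\cite{DDL}, but with random ports. We show that an agent making few repeated moves consumes all levels at nearly the same rate. It cannot enter the last level, so it cannot consume enough of the others to find a shortcut.

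\begin{lemma}
If $5\leq r\leq n^{1/6}$, every randomized algorithm has expected penalty $\Omega(n^2/r^2)$ on some $n$-node instance of $\cI(\alpha,r)$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:tree}, we may assume that $n$ is large. By averaging, it suffices to give a random instance on which every deterministic algorithm $A$ has this expected penalty. Put
\[ w=\left\lfloor\frac{n}{2D+2}\right\rfloor,\quad I=\{i\in\{1,\dots,D\}: i\equiv1 \bmod (r-3)\},\quad \varepsilon=\frac1{2|I|},\quad \eta=w^{-4/9}. \]
Then $\varepsilon=\Omega(1)$ and $w=\Omega(n^{5/6})$, so $D\sqrt\eta=\cO(n^{-1/54})$.

Let $G_0$ have levels $V_1,\dots,V_{D+1}$ of $w$ nodes each. Its \emph{layer} $i$ consists of all $w^2$ edges between $V_i$ and $V_{i+1}$. Join $s$ to all of $V_1$, and attach to $s$ a path of length $r$ and enough leaves to reach $n-|I|$ nodes. Number the ports at each node independently and uniformly at random. To obtain $G$, choose independently a uniform \emph{special} edge in each layer $i\in I$, subdivide it by a node $g_i$, and join $g_1$ to all other $g_i$. The endpoints of special edges are then within distance $4$ of $s$. For $i\in I$ and $0\leq t\leq r-3$, the nodes of $V_{i+t}$, if that level exists, are thus within distance $\max\{5,3+t\}\leq r$. This covers all levels, so $s$ has eccentricity $r$ for every choice of special edges.

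Run $A$ on $G_0$ until the first time $T$ at which some layer has $\lfloor\varepsilon w^2\rfloor$ traversed edges. The special edges could be chosen among the edges that this run does not traverse, so the run is also the beginning of a run on a valid instance. Hence $T$ is finite and the agent does not enter $V_{D+1}$. Given the run, the random special edges avoid it with probability at least $1-|I|\varepsilon=1/2$. It therefore suffices to prove that, with probability $1-o(1)$, the number $q$ of repeated moves up to time $T$ is $\Omega(w^2)$.

Given the past, a fresh move from $u$ follows a uniformly random untraversed edge at $u$. We may thus generate the run as follows, revealing port numbers as they are needed. Each node $u$ gives each of its edges $\{u,v\}$ an independent uniform priority $\pi_{uv}\in(0,1)$, and a fresh move from $u$ follows the untraversed edge of least priority. Let $\tau_t(u)$ be the priority used by the last fresh move from $u$ up to time $t$, or $0$ if there was none. Then $\{u,v\}$ is untraversed at time $t$ if and only if $\pi_{uv}>\tau_t(u)$ and $\pi_{vu}>\tau_t(v)$.

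\begin{claim}\label{cl:uniform}
With probability $1-o(1)$, the following holds for every layer $i$ and all functions $x:V_i\to[0,1]$ and $y:V_{i+1}\to[0,1]$. The number of pairs $(u,v)\in V_i\times V_{i+1}$ with $\pi_{uv}>x(u)$ and $\pi_{vu}>y(v)$ is within $\eta w^2$ of $\sum_u(1-x(u))\cdot\sum_v(1-y(v))$.
\end{claim}
\begin{proofclaim}
For fixed $i,x,y$, this number is a sum of $w^2$ independent indicators with the stated mean. By Hoeffding's inequality, it deviates by more than $\eta w^2/2$ with probability at most $2\exp(-w^{10/9}/2)$. Take a union bound over the $D(w+1)^{2w}$ choices in which all values of $x$ and $y$ are multiples of $1/w$. The general case follows by monotonicity, since rounding all values up, or all down, changes the mean by at most $2w\leq\eta w^2/2$.
\end{proofclaim}

Assume that this event holds, and let $a_i(t)$ be the average of $1-\tau_t(u)$ over $u\in V_i$. It starts at $1$ and is nonincreasing. The fraction of untraversed edges in layer $i$ is within $\eta$ of $a_i(t)a_{i+1}(t)$. In particular, $a_i(t)\geq1/3$ for all $i$ and all $t\leq T$.

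\begin{claim}
If $q_i$ repeated moves are made in layer $i$ up to time $T$, then
$a_{i+1}(T)/a_i(T)\leq1+9q_i/w^2+108\sqrt\eta$.
\end{claim}
\begin{proofclaim}
A move decreases $a_i$ by at most $1/w\leq\sqrt\eta$. So we can cut the run into at most $1+1/\sqrt\eta$ intervals, in each of which $a_i$ decreases by at most $2\sqrt\eta$. Consider one interval $(t,t']$, with $\hat q$ repeated moves in layer $i$. Write $a,a'$ for $a_i(t),a_i(t')$ and $b,b'$ for $a_{i+1}(t),a_{i+1}(t')$.

Let $u\in V_i$ and $v\in V_{i+1}$. If $\tau_t(u)<\pi_{uv}\leq\tau_{t'}(u)$ and $\pi_{vu}>\tau_{t'}(v)$, the interval contains a fresh move from $u$ to $v$. By Claim~\ref{cl:uniform}, there are at least $((a-a')b'-2\eta)w^2$ such pairs. On the other hand, a fresh move from $v$ to $u$ in the interval requires $\pi_{uv}>\tau_t(u)$ and $\tau_t(v)<\pi_{vu}\leq\tau_{t'}(v)$. There are at most $(a(b-b')+2\eta)w^2$ such pairs. Layer $i$ is a cut of $G_0$, so its crossings alternate in direction. Therefore
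\[ (a-a')b'-a(b-b')\leq(\hat q+1)/w^2+4\eta\leq\hat q/w^2+5\eta, \]
and so
\[
\frac{b'}{a'}-\frac ba=\frac{(a-a')b'-a(b-b')+(a-a')(b-b')}{aa'}\leq9\left(\frac{\hat q}{w^2}+5\eta+2\sqrt\eta\,(b-b')\right).
\]
Summing over the intervals proves the claim.
\end{proofclaim}

Since $a_{D+1}(T)=1$, multiplying these inequalities gives $a_i(T)\geq\exp(-9q/w^2-108D\sqrt\eta)$ for all $i$. For the layer $i$ that defines $T$, we obtain
\[ 1-\varepsilon+2\eta\geq a_i(T)a_{i+1}(T)\geq1-18q/w^2-216D\sqrt\eta . \]
Hence $q\geq(\varepsilon-o(1))w^2/18=\Omega(n^2/r^2)$.
\end{proof}

\section{Conclusion}

We determined the optimal penalty of deterministic distance-constrained exploration, up to a constant factor, for every constant $\alpha>0$ and every eccentricity $r<n/2$. This answers the question of Devismes et al.~\cite{DDL}.

Two questions beyond that setting remain open. First, our randomized bounds match only for $5\leq r\leq n^{1/6}$, and we do not know whether an expected penalty of $\cO(n+n^2/r^2)$ is possible for all $r$. Second, if $\alpha$ is allowed to grow faster than exponentially in $r$, Theorems~\ref{th:lower} and~\ref{th:upper} leave a gap of up to a factor $\kappa^{1/(r-2)}$ in the value of $\pen_\alpha(n,r)$.

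\end{document}
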